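\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tolaw}{\xrightarrow{\mathcal{L}}}
\newcommand{\Sob}{\mathrm{Sobol'}}
\newcommand{\CvM}{\mathrm{CvM}}

\title{A Step Function Proof of the Limit Theorems\\
for Rank Estimators of Sensitivity Indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

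\begin{document}
\maketitle

\begin{abstract}
The Sobol' and Cram\'er--von Mises indices of a pair $(X,Y)$ can be estimated
by sorting a sample according to $X$ and comparing consecutive values of $Y$.
Chhaibi, Gamboa and Pellegrini \cite{CGP} proved that these estimators are
strongly consistent and asymptotically Gaussian, with explicit bias and
variance and with no smoothness assumption.

We give a short proof of their three main theorems. If the conditional law of
$Y$ is a step function of $X$, the sorting can be undone, and what is left is
a sum of stationary martingale differences. One application of the
Efron--Stein inequality carries the result over to all measurable models. Each
limiting variance appears as the variance of a single explicit random variable.
\end{abstract}

\hrule
\setcounter{tocdepth}{1}
\tableofcontents
\bigskip
\hrule

\section{Introduction}

{\bf Historical context.}
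How much of the randomness of an output $Y$ is due to an input $X$? The Sobol'
index \cite{Sob} answers with the fraction of $\Var Y$ carried by
$\E[Y\mid X]$. The Cram\'er--von Mises (CvM) index \cite{DSS,GKL} asks the
same of the indicators $\one_{\{Y\le t\}}$ and averages over $t$. Both are easy
to estimate from pairs of outputs that share an input, but an ordinary sample
contains no such pairs. Chatterjee \cite{Cha21} saw that outputs with
consecutive inputs are an adequate substitute, and the resulting estimators are
the subject of this note.

\medskip

{\bf Literature review.}
For the CvM index, \cite{Cha21} proves strong consistency, and a central limit
theorem (CLT) under independence. Lin and Han \cite{LH} treat dependent pairs.
They establish a H\'ajek representation by covariance computations and then
apply the normal approximation theorem of \cite{Cha08}. Kroll \cite{Kro}, who
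also allows ties, goes through empirical processes indexed by functions of
bounded Hardy--Krause variation. For the Sobol' index, the estimator and its
CLT for twice differentiable models are due to Gamboa, Gremaud, Klein and
Lagnoux \cite{GGKL}.

The closest work is that of Chhaibi, Gamboa and Pellegrini \cite{CGP}. It
covers both indices without smoothness, using martingale arrays conditionally
on the inputs. Since then, Gao, Han and Li \cite{GHL} have found closed-form
variances for multivariate inputs, and Dette and Han \cite{DH} have compared
these variances with the efficiency bound.

\medskip

{\bf Contribution of this note.}
The three theorems below are those of \cite{CGP}; the contribution is their
proof. All three follow from one scalar limit theorem, Proposition
\ref{prop:kernel}. The point is to approximate the model rather than to
decompose the statistic. For step models the limit theorem is nearly immediate,
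and the error made in passing to a step model is small uniformly in the sample
size. Subsection \ref{sub:remarks} lists the arguments that this makes
unnecessary, and the ideas that are borrowed.

\medskip

{\bf Organization of the paper.}
The statements are in Section \ref{sec:results}. Section \ref{sec:kernel}
proves the scalar limit theorem. Sections \ref{sec:uni}, \ref{sec:multi} and
\ref{sec:cvm} deduce the univariate Sobol', multivariate Sobol' and CvM
theorems from it.

\section{Main results}\label{sec:results}

\subsection{Definitions and prerequisites}

Throughout, $Y=f(X,\varepsilon)$, where $f$ is measurable, $X$ is a real random
variable \emph{without atoms}, and $\varepsilon$ is independent of $X$. This
form puts no restriction on the conditional law of $Y$
\cite[Theorem 6.10]{Kal}. We let $(X_i,\varepsilon_i)$ be i.i.d.\ copies of
$(X,\varepsilon)$ and put $Y_i=f(X_i,\varepsilon_i)$. We also put
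$Y'=f(X,\varepsilon')$, where $\varepsilon'$ is a copy of $\varepsilon$
independent of $(X,\varepsilon)$. Gaussian laws may be degenerate.

\paragraph{Rank statistic.}
For $n\ge3$, let $N_n(i)$ be the index of the input that follows $X_i$ when
$X_1,\dots,X_n$ are sorted increasingly, the largest being followed by the
smallest. Thus $N_n$ is a cyclic permutation of $\{1,\dots,n\}$. For a bounded
measurable real function $g(x,e)$, set
\[
\varphi_g(x):=\E\,g(x,\varepsilon),\qquad
\Delta_n(g):=\E\big[(\varphi_g(X_1)-\varphi_g(X_{N_n(1)}))^2\big].
\]
By exchangeability,
$n\Delta_n(g)=\E\sum_{i\le n}(\varphi_g(X_i)-\varphi_g(X_{N_n(i)}))^2$.
Let $V_2(\varphi)$ be the quadratic variation of $\varphi$, that is, the
supremum of $\sum_j(\varphi(x_{j+1})-\varphi(x_j))^2$ over finite increasing
sequences. Treating the term that closes the cycle separately gives
\begin{equation}\label{eq:var2}
\Delta_n(g)\le 2V_2(\varphi_g)/n .
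\end{equation}

\paragraph{Two classical tools.}
Apart from basic probability, only the following results are used. In both,
the $Z_i$ are i.i.d.
\begin{itemize}
\item \emph{Efron--Stein inequality} \cite[Theorem 3.1]{BLM}. If $D$ is a
bounded function of $Z_1,\dots,Z_n$, and each $D_i$ is a bounded function of
$(Z_j)_{j\le n,\,j\ne i}$, then $\Var D\le\sum_{i=1}^n\E[(D-D_i)^2]$.
\item \emph{Billingsley--Ibragimov theorem} \cite{Bil,Ibr}. If $(M_i)$ is a
stationary ergodic sequence of square-integrable martingale differences, then
$n^{-1/2}\sum_{i=1}^nM_i\tolaw\Nc(0,\E[M_1^2])$. Any sequence of the form
$M_i=\Phi(Z_i,Z_{i-1},\dots)$, with $\Phi$ measurable, is stationary and
ergodic.
\end{itemize}

\subsection{Univariate Sobol' estimator}

With $\overline Y_n=\frac1n\sum_{i\le n}Y_i$, the index and its estimator are
\[
\rho^{\Sob}:=\frac{\Var\E[Y\mid X]}{\Var Y},\qquad
\widehat\rho_n^{\,\Sob}:=
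\frac{\frac1n\sum_{i\le n}Y_iY_{N_n(i)}-\overline Y_n^2}
     {\frac1n\sum_{i\le n}Y_i^2-\overline Y_n^2},
\]
where $0/0:=0$. To a bounded real $g$, attach the random vectors
\[
m_g:=\begin{pmatrix}\varphi_g(X)^2\\ \varphi_g(X)\\ \varphi_{g^2}(X)\end{pmatrix},
\qquad
u_g:=\begin{pmatrix}2\varphi_g(X)\\1\\1\end{pmatrix},
\qquad
w_g:=\begin{pmatrix}g(X,\varepsilon)\\ g(X,\varepsilon)\\ g(X,\varepsilon)^2\end{pmatrix}.
\]
Write $c_{g,h}:=\Cov(g(X,\varepsilon),h(X,\varepsilon)\mid X)$ and
$e_1:=(1,0,0)^\top$, and let $\odot$ be the entrywise product. The two matrices
of \cite{CGP} are
\[
\Sigma_0(g,h):=\Cov(m_g,m_h),\qquad
\Sigma_1(g,h):=\E\big[(u_gu_h^\top+c_{g,h}\,e_1e_1^\top)\odot\Cov(w_g,w_h\mid X)\big].
\]
We put $\Sigma:=\Sigma_0+\Sigma_1$ and
\[
v(f):=\frac1{\Var Y}\big(1,\ 2\,\E[Y](\rho^{\Sob}-1),\ -\rho^{\Sob}\big)^\top .
\]

\begin{theorem}[Main Theorem; {\cite[Theorem 2.1]{CGP}}]\label{thm:uni}
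Let $f$ be real and bounded, with $\Var Y>0$.
\begin{itemize}
\item (Consistency) Almost surely, $\widehat\rho_n^{\,\Sob}\to\rho^{\Sob}$.
\item (Fluctuations) One has $\Delta_n(f)\to0$ and
\[
\sqrt n\Big(\widehat\rho_n^{\,\Sob}-\rho^{\Sob}+\frac{\Delta_n(f)}{2\Var Y}\Big)
\tolaw\Nc\big(0,\ v(f)^\top\Sigma(f,f)\,v(f)\big).
\]
\end{itemize}
The bias term can be dropped if $\sqrt n\,\Delta_n(f)\to0$, which holds when
$V_2(\varphi_f)<\infty$.
\end{theorem}

\paragraph{Key idea.}
Up to a negligible error, $\widehat\rho_n^{\,\Sob}-\rho^{\Sob}$ equals
$\frac1n\sum_iH(Y_i,Y_{N_n(i)})$ for a Lipschitz kernel $H$. Suppose that $f$
does not vary with $x$ on each of finitely many intervals. The outputs coming
from one interval are then i.i.d., so we may list them by time of arrival
instead of by input. In that order a new observation never separates two old
neighbours, and a telescoping correction turns the centred sum into a
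martingale with stationary increments. A general $f$ is close in $L^2$ to such
a step function. Since deleting an observation affects only three terms of the
sum, the fluctuations of the two models are close as well.

\subsection{Multivariate Sobol' estimator}

Now let $f=(f_1,\dots,f_d)$ and $Y=(Y^1,\dots,Y^d)$. Write $\rho^{\Sob}(f_k)$
and $\widehat\rho_n^{\,\Sob}(f_k)$ for the index and the estimator of the
$k$-th coordinate.

\begin{theorem}[{\cite[Theorem 2.2]{CGP}}]\label{thm:multi}
If every $f_k$ satisfies the hypotheses of Theorem \ref{thm:uni}, then
\[
\sqrt n\Big(\widehat\rho_n^{\,\Sob}(f_k)-\rho^{\Sob}(f_k)
+\frac{\Delta_n(f_k)}{2\Var Y^k}\Big)_{1\le k\le d}\tolaw\Nc(0,\Gamma),
\]
where $\Gamma_{k\ell}:=v(f_k)^\top\Sigma(f_k,f_\ell)\,v(f_\ell)$. The bias
terms can be dropped if $\sqrt n\,\Delta_n(f_k)\to0$ for each $k$, which holds
when each $V_2(\varphi_{f_k})$ is finite.
\end{theorem}

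\subsection{Cram\'er--von Mises case}

Let $Y$ be real, not necessarily bounded, with continuous distribution function
$F_Y$. Put $g_t:=\one_{\{f\le t\}}$ and
$P_t:=\varphi_{g_t}(X)=\P(Y\le t\mid X)$. Let $F_n$ be the empirical
distribution function of $Y_1,\dots,Y_n$, and set
\[
T(t):=\E[P_t^2]=\P(Y\vee Y'\le t),\qquad
T_n(t):=\frac1n\sum_{i=1}^n\one_{\{Y_i\vee Y_{N_n(i)}\le t\}} .
\]
The index, its estimator and the bias parameter are
\[
\rho^{\CvM}:=6\!\int\! T\,dF_Y-2,\qquad
\widehat\rho_n^{\,\CvM}:=6\!\int\! T_n\,dF_n-2,\qquad
\Delta_n:=\int\!\Delta_n(g_t)\,dF_Y(t).
\]
As noted in \cite{CGP}, $\widehat\rho_n^{\,\CvM}$ is Chatterjee's coefficient
up to $O(1/n)$.

\begin{theorem}[{\cite[Theorem 2.3]{CGP}}]\label{thm:cvm}
Let $F_Y$ be continuous. Then $\widehat\rho_n^{\,\CvM}\to\rho^{\CvM}$ almost
surely, $\Delta_n\to0$, and
\[
\sqrt n\big(\widehat\rho_n^{\,\CvM}-\rho^{\CvM}+3\Delta_n\big)
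\tolaw\Nc(0,\sigma^2_{\CvM}).
\]
Here
\begin{align*}
\frac{\sigma^2_{\CvM}}{36}
={}&\iint C_{\Xc,\Xc}(t,s)\,dF_Y(t)\,dF_Y(s)+\iint C_{\Yc,\Yc}(t,s)\,dT(t)\,dT(s)\\
&-2\iint C_{\Xc,\Yc}(t,s)\,dF_Y(t)\,dT(s),
\end{align*}
with
\begin{align*}
C_{\Xc,\Xc}(t,s)&:=\Cov(P_t^2,P_s^2)
  +\E\big[(P_{t\wedge s}+3P_tP_s)(P_{t\wedge s}-P_tP_s)\big],\\
C_{\Xc,\Yc}(t,s)&:=\Cov(P_t^2,P_s)+\E\big[2P_t(P_{t\wedge s}-P_tP_s)\big],\\
C_{\Yc,\Yc}(t,s)&:=F_Y(t\wedge s)-F_Y(t)F_Y(s).
\end{align*}
The bias term can be dropped if $\sqrt n\,\Delta_n\to0$, which holds when
$\sup_tV_2(\varphi_{g_t})<\infty$.
\end{theorem}

In each theorem, the last sentence follows from the rest by Slutsky's lemma
and \eqref{eq:var2}.

\subsection{Further remarks}\label{sub:remarks}

\paragraph{On the cross term in $\sigma^2_{\CvM}$.}
The statement in \cite{CGP} prints $C_{\Xc,\Yc}$ with $t$ and $s$ exchanged,
and omits the arguments inside the integrals. The pairing above is the one used
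in its proof \cite[Section 7.2]{CGP}, and the choice matters. For independent
$X$ and $Y$ our formula reads
$\sigma^2_{\CvM}=36(\frac1{10}+\frac4{45}-\frac8{45})=\frac25$, in agreement
with \cite{Cha21}. The opposite pairing would replace $\frac8{45}$ by $\frac15$
and give a negative number.

\paragraph{Comparison with earlier proofs.}
For the Sobol' index, \cite{CGP} proves the convergence of the bracket of a
martingale array (Section 5.3 there), bounds a remainder through the exact
joint law of two pairs of neighbours (Section 5.4), and combines a conditional
CLT with an unconditional one. The first two steps rely on Chatterjee's lemma
that $\varphi(X_{N_n(1)})-\varphi(X_1)\to0$ in probability for measurable
$\varphi$. Lemmas \ref{lem:step} and \ref{lem:stab} replace all of this, and
$\Delta_n\to0$ comes out as a conclusion.

For the CvM index, \cite{CGP} also needs a functional CLT proved by chaining
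(Section 7.4) and a leave-two-out estimate (Section 7.5). Here the second
moment bound of Lemma \ref{lem:error} is enough. We use neither Stein's method,
on which \cite{LH} rests, nor weak convergence of processes, on which
\cite{Kro} rests. We do not reprove the functional CLT, which is not part of
the three theorems.

\paragraph{Origin of the ingredients.}
Reindexing the noise by exchangeability is the starting point of \cite{CGP}.
We use it to remove the sorting altogether. The telescoping correction is
Gordin's \cite{Gor}, and for product kernels it plays the role of the double
Doob decomposition of \cite{CGP}. Extending a CLT from an approximating class
by a variance inequality is a standard scheme; see Trinh \cite{Tri} for an
instance in stochastic geometry. The Efron--Stein inequality was applied to
neighbour statistics in \cite{DGLW,Kro}, and bounded differences were used in
\cite{Cha21}. The expansion in Section \ref{sec:cvm} is the usual one for the
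Wilcoxon functional, also used in \cite{CGP}, and its remainder is discretized
as in \cite[Lemma 20.10]{vdV}. The kernel it produces is, up to a reflection,
the H\'ajek representation of \cite{LH}.

\section{A limit theorem for sums over consecutive outputs}\label{sec:kernel}

Let $f$ take its values in a compact box $Q\subset\R^d$. For a bounded
measurable kernel $H:Q\times Q\to\R$, define
\[
S_n(H):=\sum_{i=1}^nH(Y_i,Y_{N_n(i)}),\qquad
\mu(H):=\E H(Y,Y'),\qquad
\overline H(x,z):=\E H(f(x,\varepsilon),z),
\]
and the random variable
\begin{equation}\label{eq:Lambda}
\Lambda(H):=H(Y,Y')-\overline H(X,Y')+\overline H(X,Y).
\end{equation}
All of these are linear in $H$.

\begin{proposition}\label{prop:kernel}
Suppose that $|H(y,z)-H(\tilde y,\tilde z)|\le L(|y-\tilde y|+|z-\tilde z|)$ on
$Q\times Q$. Then $S_n(H)/n\to\mu(H)$ almost surely, $\E S_n(H)/n\to\mu(H)$, and
\[
\frac{S_n(H)-\E S_n(H)}{\sqrt n}\tolaw\Nc\big(0,\Var\Lambda(H)\big).
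\]
\end{proposition}

In this section $H$ is fixed and dropped from the notation. We may assume that
$X$ is uniform on $(0,1)$. Indeed, $F_X(X)$ is uniform and
$X=F_X^{-1}(F_X(X))$ almost surely, where $F_X^{-1}$ is the quantile function.
So replacing $X$ by $F_X(X)$ and $f(x,e)$ by $f(F_X^{-1}(x),e)$ changes none of
$S_n$, $\mu$, $\Lambda$.

Given $K\ge1$, we call the intervals $I_k=(\frac{k-1}K,\frac kK]$,
$1\le k\le K$, \emph{cells}. We say that $f$ is a \emph{step model} if, for
some $K$, $f(x,e)$ depends on $x$ only through the cell containing $x$.

\subsection{Step models}

\begin{lemma}\label{lem:step}
For a step model, $\E S_n=n\mu+O(1)$ and
$(S_n-n\mu)/\sqrt n\tolaw\Nc(0,\Var\Lambda)$.
\end{lemma}

\begin{proof}
Extend the sample to an i.i.d.\ sequence indexed by $\Z$. Let $p(i)$ be the
largest $j<i$ such that $X_j$ lies in the same cell as $X_i$; it exists almost
surely. Put
\[
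\Lambda_i:=H(Y_i,Y_{p(i)})-\overline H(X_i,Y_{p(i)})+\overline H(X_i,Y_i).
\]

{\bf Step 1: Undoing the sorting.}
In each cell, list the observations with index in $\{1,\dots,n\}$ by increasing
input. Let $A_n$ be the sum of $H(Y_i,Y_j)$ over all pairs in which $j$
directly follows $i$ in one of these lists. Define $B_n$ in the same way, with
each cell listed by decreasing index. Given the inputs, the outputs are
independent, and those of one cell have the same law. Hence $A_n$ and $B_n$
have the same law.

The sum $A_n$ omits at most one term of $S_n$ per cell. Likewise, $B_n$ omits
at most one term of $\sum_{i=1}^nH(Y_i,Y_{p(i)})$ per cell. Moreover
$\overline H(X_i,Y_{p(i)})=\overline H(X_{p(i)},Y_{p(i)})$, so the
$\overline H$ terms of $\sum_{i=1}^n\Lambda_i$ telescope within each cell.
Therefore
\[
|S_n-A_n|\le K\|H\|_\infty,\qquad
\Big|B_n-\sum_{i=1}^n\Lambda_i\Big|\le3K\|H\|_\infty ,
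\]
and it suffices to prove the lemma with $\sum_{i=1}^n\Lambda_i$ in place of
$S_n$.

{\bf Step 2: A stationary martingale.}
Let $Z_i=(X_i,\varepsilon_i)$ and $\Gc_i=\sigma(Z_j:j\le i)$. The variable
$\Lambda_i$ is a fixed bounded function of $(Z_i,Z_{i-1},\dots)$. It has the
law of $\Lambda$, because $Y_{p(i)}=f(X_i,\varepsilon_{p(i)})$ and, given all
the inputs, $\varepsilon_i$ and $\varepsilon_{p(i)}$ are independent copies of
$\varepsilon$.

Given $\Gc_{i-1}$ and $X_i$, the value $Y_{p(i)}$ is known, so
$H(Y_i,Y_{p(i)})-\overline H(X_i,Y_{p(i)})$ has conditional mean zero by the
definition of $\overline H$. The remaining term $\overline H(X_i,Y_i)$ is
independent of $\Gc_{i-1}$, with mean $\E\overline H(X,Y')=\mu$. Thus
$\E[\Lambda_i\mid\Gc_{i-1}]=\mu$, and the Billingsley--Ibragimov theorem
applies to $M_i=\Lambda_i-\mu$.
\end{proof}

\subsection{Stability with respect to the model}

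Let $\tilde f$ be another model with values in $Q$. A tilde marks the objects
built from $\tilde f$ with the same inputs and the same noises.

\begin{lemma}\label{lem:stab}
Let $\delta^2=\E|Y-\widetilde Y|^2$. For every $n\ge3$,
\[
|\E S_n-\E\widetilde S_n|\le2L\delta n,\qquad
\Var(S_n-\widetilde S_n)\le36L^2\delta^2n .
\]
Moreover $|\mu-\tilde\mu|\le2L\delta$ and
$\|\Lambda-\widetilde\Lambda\|_{L^2}\le6L\delta$.
\end{lemma}

\begin{proof}
Put $r_i=|Y_i-\widetilde Y_i|$ and
$h(i,j)=H(Y_i,Y_j)-H(\widetilde Y_i,\widetilde Y_j)$, so that
$|h(i,j)|\le L(r_i+r_j)$. Write $i^+=N_n(i)$ and $i^-=N_n^{-1}(i)$. Since $N_n$
is a permutation, $D:=S_n-\widetilde S_n=\sum_ih(i,i^+)$ satisfies
$|D|\le2L\sum_ir_i$. This gives the first bound.

Let $D_i$ be the same statistic as $D$, computed without the $i$-th
observation. Deleting $i$ from the cycle joins $i^-$ to $i^+$, so
\[
|D-D_i|=|h(i^-,i)+h(i,i^+)-h(i^-,i^+)|\le2L(r_{i^-}+r_i+r_{i^+}).
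\]
Consequently
\[
\sum_i(D-D_i)^2\le12L^2\sum_i(r_{i^-}^2+r_i^2+r_{i^+}^2)=36L^2\sum_ir_i^2 ,
\]
and the Efron--Stein inequality gives the second bound.

Finally, $U:=H(Y,Y')-H(\widetilde Y,\widetilde Y')$ satisfies
$\|U\|_{L^2}\le2L\delta$ and $\E U=\mu-\tilde\mu$. By \eqref{eq:Lambda},
$\Lambda-\widetilde\Lambda$ is the sum of $U$, of $-\E[U\mid X,\varepsilon']$,
and of a variable with the same law as $\E[U\mid X,\varepsilon']$. Each of the
three has $L^2$ norm at most $2L\delta$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:kernel}}

{\bf Approximation.}
For $x\in I_k$, let $f_K(x,e):=K\int_{I_k}f(u,e)\,du$. This is a step model
with values in $Q$. Averaging over cells is a contraction of $L^2(0,1)$ and
tends to the identity on the dense set of continuous functions. Hence
$f_K(\cdot,e)\to f(\cdot,e)$ in $L^2(0,1)$ for every $e$, and by dominated
convergence
\[
\delta_K:=\|f(X,\varepsilon)-f_K(X,\varepsilon)\|_{L^2}\longrightarrow0 .
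\]

{\bf Mean and fluctuations.}
Apply Lemma \ref{lem:step} to $f_K$, call its limiting variance $\sigma_K^2$,
and apply Lemma \ref{lem:stab} with $\tilde f=f_K$. Since
$|e^{\mathrm ia}-e^{\mathrm ib}|\le|a-b|$, we obtain, for $t\in\R$,
\begin{align*}
\limsup_{n\to\infty}\big|\E S_n/n-\mu\big|&\le4L\delta_K,\\
\limsup_{n\to\infty}\big|\E e^{\mathrm it(S_n-\E S_n)/\sqrt n}
-e^{-t^2\sigma_K^2/2}\big|&\le6L|t|\delta_K .
\end{align*}
The last bound of Lemma \ref{lem:stab} shows that $\sigma_K^2\to\Var\Lambda$.
Letting $K\to\infty$ proves the convergence of the mean and the CLT.

\medskip

{\bf Almost sure convergence.}
Taking $\tilde f$ constant in Lemma \ref{lem:stab} gives $\Var S_n=O(n)$. By
Chebyshev's inequality and the Borel--Cantelli lemma, $S_{j^2}/j^2\to\mu$
almost surely. Inserting an observation creates two terms and removes one, so
$|S_n-S_{j^2}|\le6j\|H\|_\infty$ for $j^2\le n<(j+1)^2$. Hence $S_n/n\to\mu$
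almost surely. \qed

\section{Proof of the univariate case (Main Theorem \ref{thm:uni})}\label{sec:uni}

\subsection{A preliminary lemma}

Two exact identities account for the bias and the variance in all three
theorems. For a bounded measurable $a:Q\to\R$, consider the vector of kernels
\[
J_a(y,z):=\big(a(y)a(z),\ a(y),\ a(y)^2\big)^\top ,
\]
on which $S_n$, $\mu$ and $\Lambda$ act coordinatewise.

\begin{lemma}\label{lem:alg}
Let $a,b$ be bounded and measurable, and let $g=a\circ f$, $h=b\circ f$. Then
$\mu(J_a)=\E m_g$ and
\begin{align}
\E S_n(J_a)/n&=\mu(J_a)-\tfrac12\Delta_n(g)\,e_1,\label{eq:bias}\\
\Cov\big(\Lambda(J_a),\Lambda(J_b)\big)&=\Sigma(g,h).\label{eq:cov}
\end{align}
\end{lemma}

\begin{proof}
Conditioning on $X$ gives $\mu(J_a)=\E m_g$. In \eqref{eq:bias}, the last two
coordinates are immediate. Given the inputs, the first coordinate of $S_n(J_a)$
has mean
\[
\sum_i\varphi_g(X_i)\varphi_g(X_{N_n(i)})
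=\sum_i\varphi_g(X_i)^2-\frac12\sum_i\big(\varphi_g(X_i)-\varphi_g(X_{N_n(i)})\big)^2 .
\]
Taking expectations proves \eqref{eq:bias}.

Put $\xi_g=a(Y)-\varphi_g(X)$ and $\xi_g'=a(Y')-\varphi_g(X)$. By
\eqref{eq:Lambda}, the first coordinate of $\Lambda(J_a)$ is
\[
a(Y)a(Y')-\varphi_g(X)a(Y')+\varphi_g(X)a(Y)
=\varphi_g(X)^2+(2\varphi_g(X)+\xi_g')\,\xi_g ,
\]
and the other two are $a(Y)$ and $a(Y)^2$. In other words,
\[
\Lambda(J_a)=m_g+(u_g+\xi_g'e_1)\odot\big(w_g-\E[w_g\mid X]\big).
\]
Given $X$, the first factor of the product depends only on $\varepsilon'$,
while the second depends only on $\varepsilon$ and is centred. So
$\E[\Lambda(J_a)\mid X]=m_g$, and
\[
\Cov\big(\Lambda(J_a),\Lambda(J_b)\mid X\big)
=(u_gu_h^\top+c_{g,h}\,e_1e_1^\top)\odot\Cov(w_g,w_h\mid X).
\]
The law of total covariance gives \eqref{eq:cov}.
\end{proof}

\subsection{Consistency and asymptotic normality}

Write $\rho=\rho^{\Sob}$, $\widehat\rho_n=\widehat\rho_n^{\,\Sob}$,
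$\theta=\E Y$ and $V=\Var Y$, and let $\widehat V_n$ be the denominator of
$\widehat\rho_n$. On a compact interval containing the range of $f$, the kernel
\begin{equation}\label{eq:HSob}
H(y,z):=\frac{yz+2\theta(\rho-1)y-\rho y^2+(1-\rho)\theta^2}{V}
=v(f)^\top J_{\mathrm{id}}(y,z)+\text{constant}
\end{equation}
is Lipschitz. It satisfies $V\mu(H)=\E[\varphi_f(X)^2]-\theta^2-\rho V=0$.
Substituting
$\overline Y_n^2=(\overline Y_n-\theta)^2+2\theta\overline Y_n-\theta^2$ in the
definition of $\widehat\rho_n$ gives
\begin{equation}\label{eq:exact}
\frac{\widehat V_n}{V}\,(\widehat\rho_n-\rho)
=\frac{S_n(H)}n-\frac{1-\rho}{V}\,(\overline Y_n-\theta)^2 .
\end{equation}
Almost surely, $\overline Y_n\to\theta$ and $\widehat V_n\to V$ by the strong
law, and $S_n(H)/n\to0$ by Proposition \ref{prop:kernel}. Hence
$\widehat\rho_n\to\rho$ almost surely.

By \eqref{eq:bias}, $\E S_n(H)/n=-\Delta_n(f)/(2V)$. This tends to $\mu(H)=0$
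by Proposition \ref{prop:kernel}, so $\Delta_n(f)\to0$. Next,
$\overline Y_n-\theta$ and $\widehat V_n-V$ are $O_\P(n^{-1/2})$, and therefore
$(\widehat V_n-V)(\widehat\rho_n-\rho)=o_\P(n^{-1/2})$. Thus \eqref{eq:exact}
becomes
\begin{equation}\label{eq:lin}
\sqrt n\Big(\widehat\rho_n-\rho+\frac{\Delta_n(f)}{2V}\Big)
=\frac{S_n(H)-\E S_n(H)}{\sqrt n}+o_\P(1).
\end{equation}
By Proposition \ref{prop:kernel}, the limit law is $\Nc(0,\Var\Lambda(H))$. By
\eqref{eq:HSob} and \eqref{eq:cov},
$\Var\Lambda(H)=v(f)^\top\Sigma(f,f)\,v(f)$. \qed

\section{Proof of the multivariate case (Theorem \ref{thm:multi})}\label{sec:multi}

Let $H_k$ be the kernel \eqref{eq:HSob} of $f_k$, evaluated at the $k$-th
coordinates of $y,z\in\R^d$. Then \eqref{eq:lin} holds for each $k$, and
$\Cov(\Lambda(H_k),\Lambda(H_\ell))=\Gamma_{k\ell}$ by \eqref{eq:cov}. For
$\lambda\in\R^d$, Proposition \ref{prop:kernel} applied to
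$\sum_k\lambda_kH_k$ gives the limit $\Nc(0,\lambda^\top\Gamma\lambda)$. The
Cram\'er--Wold device concludes the proof. \qed

\section{Proof of the Cram\'er--von Mises case (Theorem \ref{thm:cvm})}\label{sec:cvm}

\subsection{Setup}

We may replace $Y$ by the uniform variable $F_Y(Y)$. Almost surely this
preserves the order of the outputs, and hence the estimator. For each $t$, the
events $\{Y\le t\}$ and $\{F_Y(Y)\le F_Y(t)\}$ agree almost surely. Also, $F_Y$
maps $dF_Y$ and $dT$, which are the laws of $Y$ and $Y\vee Y'$, to their
counterparts for the new output. So all the integrals in the theorem are
preserved too. From now on $Q=[0,1]$ and $F_Y(t)=t$ on $Q$.

A maximum of two numbers is one of them, and each $Y_j$ belongs to two of the
pairs $(Y_i,Y_{N_n(i)})$. Hence, as measures,
\begin{equation}\label{eq:dom}
dT\le2\,dt,\qquad dT_n\le2\,dF_n .
\end{equation}
In particular $T$ is Lipschitz. With $a_t(y):=\one_{\{y\le t\}}$, so is the
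kernel
\begin{equation}\label{eq:HCvM}
H(y,z):=1-y\vee z+T(y)
=\int_0^1a_t(y)a_t(z)\,dt-\int_0^1a_s(y)\,dT(s)+1 .
\end{equation}
Put $\tau:=\int_0^1T(t)\,dt$, so that $\mu(H)=2\tau$, and
\[
E_n:=\int_0^1(F_n(t)-t)\,d(T_n-T)(t).
\]
By Fubini's theorem, $\int F_n\,dT=1-\int T\,dF_n$ and
$\int t\,dT(t)=1-\tau$. Almost surely, each $Y_i\vee Y_{N_n(i)}$ equals exactly
one $Y_j$, so that $\int T_n\,dF_n=1+\frac1n-\int F_n\,dT_n$. Expanding $E_n$
and using these three identities,
\[
\int T_n\,dF_n=1+\frac1n-\int t\,dT_n(t)+\int T\,dF_n-\tau-E_n
=\frac{S_n(H)}n-\tau+\frac1n-E_n .
\]
Equivalently,
\begin{equation}\label{eq:linCvM}
\frac16\big(\widehat\rho_n^{\,\CvM}-\rho^{\CvM}\big)
=\frac{S_n(H)}n-\mu(H)+\frac1n-E_n .
\end{equation}

\subsection{The error term}

\begin{lemma}\label{lem:error}
We have $E_n\to0$ almost surely and $\sqrt n\,\E|E_n|\to0$.
\end{lemma}

\begin{proof}
The first claim follows from $|E_n|\le2\sup_{t\in Q}|F_n(t)-t|$ and the
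Glivenko--Cantelli theorem.

For the second, note that $T_n(t)\to T(t)$ almost surely for each $t$. Indeed,
for Lipschitz $\psi$, Proposition \ref{prop:kernel} with the kernel
$\psi(y\vee z)$ gives $\int\psi\,dT_n\to\int\psi\,dT$. Since $T$ is continuous,
it suffices to squeeze $a_t$ between two such functions.

Fix $K$, and let $t^*$ be the right endpoint of the cell containing
$t\in(0,1]$. Put $\alpha_n(t):=\sqrt n\,(F_n(t)-t)$ and
\[
\beta_n(t):=\alpha_n(t^*)-\alpha_n(t)
=\frac1{\sqrt n}\sum_{j=1}^n\big(\one_{\{t<Y_j\le t^*\}}-(t^*-t)\big).
\]
Then
\[
\sqrt n\,E_n=\sum_{k=1}^K\alpha_n(k/K)\int_{I_k}d(T_n-T)
-\int\beta_n\,d(T_n-T).
\]
The finite sum tends to $0$ in $L^1$ by the Cauchy--Schwarz inequality, because
$\E[\alpha_n(k/K)^2]\le1$ and $\int_{I_k}d(T_n-T)$ is bounded and tends to $0$
almost surely.

The summands of $\beta_n(t)$ are independent and centred, with variance at most
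$1/K$. Hence $\E[\beta_n(t)^2]\le1/K$. The same bound holds for $\beta_n(Y_1)$:
given $Y_1$, the summand $j=1$ is a constant of modulus at most $1/K$, and the
others are as before. By \eqref{eq:dom} and exchangeability,
\[
\E\Big|\int\beta_n\,d(T_n-T)\Big|
\le2\,\E|\beta_n(Y_1)|+2\int_0^1\E|\beta_n(t)|\,dt\le\frac4{\sqrt K}.
\]
So $\limsup_n\sqrt n\,\E|E_n|\le4/\sqrt K$ for every $K$.
\end{proof}

\subsection{Conclusion and asymptotic variance}

Strong consistency follows from \eqref{eq:linCvM}, Proposition
\ref{prop:kernel} and Lemma \ref{lem:error}. Since $a_t\circ f=g_t$,
integrating \eqref{eq:bias} according to \eqref{eq:HCvM} gives
$\E S_n(H)/n=\mu(H)-\Delta_n/2$. Hence $\Delta_n\to0$ by Proposition
\ref{prop:kernel}, and \eqref{eq:linCvM} yields
\[
\sqrt n\big(\widehat\rho_n^{\,\CvM}-\rho^{\CvM}+3\Delta_n\big)
=6\,\frac{S_n(H)-\E S_n(H)}{\sqrt n}+o_\P(1)
\tolaw\Nc\big(0,36\Var\Lambda(H)\big).
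\]
Let $\Xc_t$ and $\Yc_t$ be the first two coordinates of $\Lambda(J_{a_t})$. By
\eqref{eq:HCvM} and Fubini's theorem,
\begin{equation}\label{eq:LCvM}
\Lambda(H)=\int_0^1\Xc_t\,dt-\int_0^1\Yc_s\,dT(s)+1 .
\end{equation}
As $\Yc_t=\one_{\{Y\le t\}}$, we have $\Cov(\Yc_t,\Yc_s)=C_{\Yc,\Yc}(t,s)$.
Writing $c=c_{g_t,g_s}=P_{t\wedge s}-P_tP_s$, the entries $(1,1)$ and $(1,2)$
of \eqref{eq:cov} read
\begin{align*}
\Cov(\Xc_t,\Xc_s)&=\Cov(P_t^2,P_s^2)+\E[(4P_tP_s+c)\,c]=C_{\Xc,\Xc}(t,s),\\
\Cov(\Xc_t,\Yc_s)&=\Cov(P_t^2,P_s)+\E[2P_t\,c]=C_{\Xc,\Yc}(t,s).
\end{align*}
Taking the variance of \eqref{eq:LCvM} gives
$36\Var\Lambda(H)=\sigma^2_{\CvM}$. \qed

\end{document}
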